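\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,linkcolor=cyan,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{t:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\supp}{s}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\fneg}{neg}
\newcommand{\arr}{\mathcal{A}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\frakS}{\mathfrak{S}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\HH}{\mathtt{H}}

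\begin{document}

\title{Excedances and the polytope algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The polytope algebra of (type B) generalized permutahedra is a graded module over the Tits algebra of the Coxeter arrangement. Bastidas showed that its composition multiplicities count (signed) permutations by fixed space and number of excedances. We give a short proof, common to both types, that uses neither M\"obius functions nor generating series. We also give a short proof of his theorems on signed Minkowski generators in type B. Finally, we extend the multiplicity formula to all finite reflection groups.
\end{abstract}
\maketitle

\section{Introduction}

Generalized permutahedra are the deformations of the permutahedron $\pi_d\subseteq\RR^d$, and their type B counterparts are the deformations of the signed permutahedron $\pi^B_d$. Each family spans a graded subalgebra of McMullen's polytope algebra~\cite{mcmullen89}, with components $\Xi_r(\pi_d)$ and $\Xi_r(\pi^B_d)$, respectively. Bastidas~\cite{bastidas} observed that passing to faces makes these components into modules over the Tits algebra of the Coxeter arrangement. That algebra has one simple module for each flat $\X$, and we write $\eta_\X(M)$ for its multiplicity as a composition factor of a module $M$.

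Our goal is a simple proof of the main result of~\cite{bastidas}, which appears there as Theorems~5.1 and~6.1. Below, $\supp(\sigma)$ is the fixed space of a (signed) permutation $\sigma$.

\begin{mainthm}
Let $r\geq0$, and let $\X$ be a flat of the Coxeter arrangement of type A or B in $\RR^d$. Then, respectively,
\begin{align*}
\eta_\X(\Xi_r(\pi_d))&=\big|\{\sigma\in\frakS_d:\supp(\sigma)=\X,\ \exc(\sigma)=r\}\big|,\\
\eta_\X(\Xi_r(\pi^B_d))&=\big|\{\sigma\in\frakB_d:\supp(\sigma)=\X,\ \exc_B(\sigma)=r\}\big|.
\end{align*}
\end{mainthm}

The proof in~\cite{bastidas} writes $\eta_\X$ as an alternating sum, using the M\"obius functions of the lattices of (signed) partitions. It evaluates this sum with exponential generating functions, by means of the Compositional Formula and a type B analog developed for the purpose. It also relies on Brenti's description of the $h$-polynomials by descents~\cite{brenti}, and on the equidistribution of descents and B-excedances due to Foata and Han~\cite{fh}. Bastidas, Hohlweg, and Saliola~\cite{bhs} later interpreted these multiplicities by descents of the chambers in a generic halfspace; they quote the excedance formulas from~\cite{bastidas}.

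We never solve for $\eta_\X$. Instead, we add both sides of the theorem over all flats containing $\X$. The left side becomes the trace of a projection, which is an $h$-number of a face of the permutahedron. The right side becomes a count over the whole stabilizer of $\X$, with no condition on cycles. The face and the stabilizer factor in the same way, and a single bijection handles every factor in both types.

Beyond the facts that define $\Xi_r$ and $\eta_\X$, the only result we quote for this proof is McMullen's dimension formula for simple polytopes (Theorem~\ref{t:mcmullen}), which~\cite{bastidas} uses as well. We keep two elementary observations of Bastidas, and prove them again where they are needed: each face of the arrangement acts as a projection onto the algebra of a smaller zonotope, and $\exc_B$ is additive over blocks.

Section~\ref{s:background} recalls the two algebras. Sections~\ref{s:module} and~\ref{s:main} contain the entire proof of the theorem. The remaining sections are complements. In Section~\ref{s:gens} we reprove the results of~\cite{bastidas} on signed Minkowski generators, and in Section~\ref{s:remarks} we apply the same method to an arbitrary finite reflection group.

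\subsection{Preliminaries}

Let $V$ be a Euclidean space. The face of a polytope $\p\subseteq V$ on which $\langle\,\cdot\,,v\rangle$ is largest is denoted $\p_v$. For small $\epsilon>0$,
\begin{equation}\label{eq:faces}
(\p+\q)_v=\p_v+\q_v\qquad\text{and}\qquad(\p_v)_w=\p_{v+\epsilon w}.
\end{equation}
A \textbf{deformation} of $\p$ is a polytope whose normal fan coarsens that of $\p$. Equivalently, it is a Minkowski summand of $\lambda\p$ for some $\lambda>0$; see~\cite[Chapter 15]{grunbaum}. The \textbf{$h$-polynomial} $h(\p,z)=\sum_r h_r(\p)z^r$ is determined by
\[
h(\p,1+t)=\sum_{\mathfrak f}t^{\dim\mathfrak f},
\]
where $\mathfrak f$ runs over the nonempty faces of $\p$. It is multiplicative under Cartesian products.

Let $\arr$ be a linear hyperplane arrangement in $V$. Its \textbf{flats} are the intersections of its hyperplanes, including $V$, and $\perp$ is the smallest one. Its \textbf{faces} are the closed chambers and their faces. The linear span of a face $F$ is a flat $\supp(F)$, and every flat is of this form. Given a flat $\X$, let $\arr_\X$ consist of the hyperplanes containing $\X$. Choose a normal vector $n_\rmH$ for each hyperplane, and put
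\[
\z_\X=\sum_{\rmH\in\arr_\X}\Conv\{0,n_\rmH\},\qquad \z=\z_\perp.
\]
The normal fan of the zonotope $\z_\X$ consists of the faces of $\arr_\X$. Hence $h(\z_\X,1+t)$ counts those faces by codimension.

\section{The polytope algebra and the Tits algebra}\label{s:background}

\subsection{McMullen's algebra}

The \textbf{polytope algebra} $\Pi(V)$ has a generator $[\q]$ for each polytope $\q\subseteq V$. Translates have the same class, and $[\p\cup\q]+[\p\cap\q]=[\p]+[\q]$ when $\p\cup\q$ is convex. The product is $[\p][\q]=[\p+\q]$.

After the usual extension of scalars in degree zero, $\Pi(V)$ is a graded $\RR$-algebra, and dilation by $\lambda>0$ acts in degree $r$ as $\lambda^r$. For each $v\in V$, the rule $[\q]\mapsto[\q_v]$ defines an endomorphism of this graded algebra. See~\cite[Theorems 1 and 7]{mcmullen89}. The classes of the deformations of a polytope $\p$ span a graded subalgebra $\Pi(\p)=\bigoplus_r\Xi_r(\p)$.

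\begin{theorem}[{\cite[Theorem 6.1]{mcmullen93}}]\label{t:mcmullen}
If $\p$ is a simple polytope, then $\dim\Xi_r(\p)=h_r(\p)$ for all $r$.
\end{theorem}

\subsection{The Tits algebra}

Given faces $F,G$ of $\arr$, take $v\in\relint F$ and $w\in\relint G$. The product $FG$ is the face whose relative interior contains $v+\epsilon w$ for small $\epsilon>0$. The faces form a monoid with unit $\perp$, in which $FF=F$ and $FGF=FG$. Its real monoid algebra, with basis $\{\HH_F\}$, is the \textbf{Tits algebra}.

The simple modules are one-dimensional, one for each flat $\Y$. On the module indexed by $\Y$,
\begin{equation}\label{eq:simple}
\HH_F\text{ acts as }1\text{ if }\supp(F)\subseteq\Y,\text{ and as }0\text{ otherwise}.
\end{equation}
See~\cite[Chapter 9]{am}. The number $\eta_\Y(M)$ counts the occurrences of this module in a composition series of $M$.

\section{Traces on the module of a zonotope}\label{s:module}

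Following~\cite[Section 4]{bastidas}, set $[\q]\cdot\HH_F=[\q_v]$, where $\q$ is a deformation of $\z$ and $v\in\relint F$. The choice of $v$ does not matter, since the faces of $\arr$ refine the normal fan of $\q$.

\begin{proposition}\label{p:trace}
This rule makes each $\Xi_r(\z)$ a right module over the Tits algebra. If $\z$ is simple, then for every flat $\X$,
\begin{equation}\label{eq:system}
\sum_{\Y\supseteq\X}\eta_\Y(\Xi_r(\z))=h_r(\z_\X).
\end{equation}
\end{proposition}

\begin{proof}
Let $F$ be a face, $\X=\supp(F)$, and $v\in\relint F$. By~\eqref{eq:faces}, $\z_v$ is a translate of $\z_\X$, and $\q_v$ is a deformation of $\z_\X$ whenever $\q$ is a deformation of $\z$. Conversely, let $\q$ be a deformation of $\z_\X$. It is a deformation of $\z$ because $\z_\X$ is a summand of $\z$, and $\q_v=\q$ because $\q$ lies in a translate of the orthogonal complement of $\X$. Thus $\HH_F$ projects $\Xi_r(\z)$ onto its subspace $\Xi_r(\z_\X)$. The second identity in~\eqref{eq:faces} shows that these projections define a right action.

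Now compute the trace of $\HH_F$ in two ways. Along a composition series, \eqref{eq:simple} gives the left side of~\eqref{eq:system}. As $\HH_F$ is a projection, its trace is also $\dim\Xi_r(\z_\X)$. Faces of simple polytopes are simple, so this is $h_r(\z_\X)$ by Theorem~\ref{t:mcmullen}.
\end{proof}

\section{The modules of generalized permutahedra of types A and B}\label{s:main}

\subsection{Signed permutations and excedances}

Write $[d]=\{1,\dots,d\}$ and $[\pm d]=\{\pm1,\dots,\pm d\}$. For $x\in\RR^d$, put $x_{-i}=-x_i$ and $x_0=0$. The Coxeter arrangement of type A consists of the hyperplanes $x_a=x_b$ for distinct $a,b\in[d]$. In type B, we allow distinct $a,b\in[\pm d]$. Their faces form the normal fans of the simple polytopes $\pi_d$ and $\pi^B_d$. Both $\Pi(\p)$ and $h(\p,z)$ depend only on the normal fan of $\p$, so we may use these polytopes and the zonotopes $\z$ interchangeably.

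The group $\frakB_d$ of \textbf{signed permutations} consists of the bijections $\sigma$ of $[\pm d]$ such that $\sigma(-a)=-\sigma(a)$. Those that preserve $[d]$ form the symmetric group $\frakS_d$. The fixed space of $\sigma$ is the flat $\supp(\sigma)=\{x:x_{\sigma(a)}=x_a\text{ for all }a\}$. An index $i\in[d]$ is an \textbf{excedance} if $\sigma(i)>i$, and a \textbf{negation} if $\sigma(i)<0$. Their numbers are $\exc(\sigma)$ and $\fneg(\sigma)$, and
\[
\exc_B(\sigma)=\exc(\sigma)+\big\lceil\fneg(\sigma)/2\big\rceil .
\]
In particular, $\exc_B=\exc$ on $\frakS_d$.

\begin{theorem}[{\cite[Theorems 5.1 and 6.1]{bastidas}}]\label{t:main}
Let $(W,\pi)$ be $(\frakS_d,\pi_d)$ or $(\frakB_d,\pi^B_d)$. For every flat $\X$ of the corresponding arrangement and every $r\geq0$,
\[
\eta_\X(\Xi_r(\pi))=\big|\{\sigma\in W:\supp(\sigma)=\X,\ \exc_B(\sigma)=r\}\big|.
\]
\end{theorem}

We use the total order
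\[
-1\prec-2\prec\dots\prec-d\prec0\prec1\prec2\prec\dots\prec d,
\]
which is the order of~\cite[Section 6]{bastidas} with $0$ inserted. We give $0$ the sign $+$. Then $a\prec b$ holds in exactly two cases: $a$ and $b$ have the same sign and $|a|<|b|$, or $a$ has sign $-$ and $b$ has sign $+$.

\subsection{Faces and marked words}

The identities in the next lemma are known; in type B they combine~\cite{brenti} and~\cite{fh}. We obtain them directly by adding signs to Foata's fundamental transformation~\cite{fs}. Counting sign changes along a word is familiar from the theory of flag descents~\cite{abr}.

\begin{lemma}\label{l:words}
We have $\displaystyle\sum_{\sigma\in\frakB_d}z^{\exc_B(\sigma)}=h(\pi^B_d,z)$ and $\displaystyle\sum_{\sigma\in\frakS_d}z^{\exc(\sigma)}=h(\pi_d,z)$.
\end{lemma}

\begin{proof}
A \emph{word} is a sequence $u=(u_1,\dots,u_d,u_{d+1})$ in which $|u_1|,\dots,|u_d|$ is an ordering of $[d]$ and $u_{d+1}=0$. An \emph{ascent} of $u$ is a position $j\in[d]$ with $u_j\prec u_{j+1}$.

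\emph{From permutations to words.} Given $\sigma\in\frakB_d$, write each cycle of the permutation $|\sigma|:i\mapsto|\sigma(i)|$ of $[d]$ starting from its minimum, and list the cycles by decreasing minima. Erase the parentheses to get $w_1,\dots,w_d$, and put $w_{d+1}=0$. This step is reversible, since the cycles begin at the left-to-right minima. Moreover,
\begin{equation}\label{eq:foata}
|\sigma(w_j)|>w_j\iff w_{j+1}>w_j.
\end{equation}
Indeed, both inequalities fail if $w_j$ ends its cycle, and $|\sigma(w_j)|=w_{j+1}$ otherwise.

Now choose $u_j=\pm w_j$ from right to left, so that $u_j$ and $u_{j+1}$ have opposite signs exactly when $\sigma(w_j)<0$. The map $\sigma\mapsto u$ is a bijection from $\frakB_d$ to the set of words. By~\eqref{eq:foata}, there are $\exc(\sigma)$ ascents between letters of the same sign. The $\fneg(\sigma)$ sign changes alternate in direction and the last one goes from $-$ to $+$, so $\lceil\fneg(\sigma)/2\rceil$ of them are ascents. Hence $u$ has $\exc_B(\sigma)$ ascents.

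\emph{From words to faces.} Let $J$ be a set of ascents of a word $u$. The conditions
\begin{equation}\label{eq:chain}
x_{u_1}\geq\dots\geq x_{u_d}\geq x_0=0,\qquad\text{with equality exactly at the positions in }J,
\end{equation}
describe the relative interior of a face of codimension $|J|$ of the type B arrangement. Each $x\in\RR^d$ satisfies~\eqref{eq:chain} for exactly one pair $(u,J)$. Indeed, if $x_i\neq0$, then $u$ must contain the letter $a=\pm i$ with $x_a>0$. If $x_i=0$, then $u$ must contain $-i$, since that letter is joined to $0$ by a run of ascents. The letters $a$ must then be sorted by decreasing $x_a$, with ties broken by $\prec$, and $J$ must be the set of ties. So the pairs $(u,J)$ are in bijection with the faces, and
\[
\sum_{\sigma\in\frakB_d}(1+t)^{\exc_B(\sigma)}=\sum_{(u,J)}t^{|J|}=h(\pi^B_d,1+t).
\]

The subgroup $\frakS_d$ corresponds to the words without negative letters, in which $d$ is never an ascent. After deleting the last inequality of~\eqref{eq:chain}, the same sorting matches their pairs $(u,J)$ with the faces of the type A arrangement.
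\end{proof}

\begin{example}
Let $\sigma$ send $1,2,3,4,5$ to $-3,4,5,-2,-1$. It has two excedances and three negations, so $\exc_B(\sigma)=4$. Here $|\sigma|=(2\,4)(1\,3\,5)$ and $u=(-2,-4,1,-3,-5,0)$, with ascents $1,2,4,5$. The choice $J=\{1,5\}$ gives the face $-x_2=-x_4\geq x_1\geq-x_3\geq-x_5=0$.
\end{example}

\subsection{Counting over the stabilizer of a flat}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The equations~\eqref{eq:system} determine the numbers $\eta_\X(\Xi_r(\pi))$, by descending induction on $\dim\X$. It is therefore enough to check that the proposed values satisfy them. That is, we must show that
\begin{equation}\label{eq:goal}
\sum_{\sigma\in W_\X}z^{\exc_B(\sigma)}=h(\z_\X,z),\qquad\text{where }W_\X=\{\sigma\in W:\supp(\sigma)\supseteq\X\}.
\end{equation}

For a generic point $x\in\X$, the level sets of $a\mapsto x_a$ split $[\pm d]$ into the zero set $S_0$, possibly empty, and pairs $S_1,-S_1,\dots,S_k,-S_k$. In type A, $S_0$ is empty and we take $S_1,\dots,S_k\subseteq[d]$. Put $d_0=|S_0|/2$, and $d_m=|S_m|$ for $m\geq1$. A hyperplane $x_a=x_b$ contains $\X$ exactly when $a$ and $b$ lie in the same level set. So $\arr_\X$ is a product of one type B arrangement and $k$ type A arrangements, and
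\begin{equation}\label{eq:product}
h(\z_\X,z)=h(\pi^B_{d_0},z)\,h(\pi_{d_1},z)\cdots h(\pi_{d_k},z),
\end{equation}
where $\pi^B_0$ is a point. Likewise, $\sigma\in W_\X$ exactly when $\sigma$ preserves every level set. Restriction to $S_0,\dots,S_k$ thus gives a bijection
\[
W_\X\longrightarrow\frakB_{d_0}\times\frakS_{d_1}\times\dots\times\frakS_{d_k},\qquad\sigma\longmapsto(\sigma_0,\sigma_1,\dots,\sigma_k),
\]
where we number the elements of each of $S_0\cap[d],S_1,\dots,S_k$ in the order $\prec$.

Let $a\in S_m$ with $m\geq1$. The index $|a|$ is an excedance of $\sigma$ exactly when $a$ and $\sigma(a)$ have the same sign and $a\prec\sigma(a)$. It is a negation exactly when their signs differ. Since $\sigma$ permutes $S_m$, it moves as many elements of $S_m$ from $-$ to $+$ as from $+$ to $-$. So $S_m$ accounts for an even number of negations, and exactly half of them satisfy $a\prec\sigma(a)$. Therefore, as in~\cite[Proposition 6.5]{bastidas},
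\[
\exc_B(\sigma)=\exc_B(\sigma_0)+\exc(\sigma_1)+\dots+\exc(\sigma_k).
\]
The sum in~\eqref{eq:goal} now factors, and by Lemma~\ref{l:words} its factors are those of~\eqref{eq:product}.
\end{proof}

\section{Signed Minkowski generators in type B}\label{s:gens}

A set $S\subseteq[\pm d]$ is \textbf{involution-exclusive} if $S\cap(-S)=\emptyset$. Such a set is \textbf{special} if it is nonempty and its element of least absolute value is positive. With $e_{-i}=-e_i$, let
\[
\Delta_S=\Conv\{e_a:a\in S\},\qquad\Delta^0_S=\Conv(\{0\}\cup\Delta_S).
\]
An identity $\p=\sum y_i\q_i$ with real coefficients is a \textbf{signed Minkowski sum}; it is read by moving the terms with $y_i<0$ to the left side.

Bastidas proved the next theorem by analyzing the normal cones of the edges of these simplices. Eur, Fink, Larson, and Spink~\cite[Theorem A]{efls} gave another proof of part (i), for lattice polytopes, through delta-matroids. We reduce both parts to dimension one.

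\begin{theorem}[{\cite[Theorems 6.9 and 6.11]{bastidas}}]\label{t:gens}
Each of the following families expresses every deformation of $\pi^B_d$ as a signed Minkowski sum in exactly one way:
\begin{enumerate}
\item[(i)] the simplices $\Delta^0_S$, for $S$ nonempty and involution-exclusive;
\item[(ii)] the simplices $\Delta_S$ and $\Delta^0_S$, for $S$ special.
\end{enumerate}
\end{theorem}

\begin{proof}
The support function $x\mapsto\max_{p\in\p}\langle p,x\rangle$ determines $\p$ and turns signed Minkowski sums into linear combinations. For a deformation of $\pi^B_d$, such as any of our simplices, it is linear on each chamber. It is then determined by its values on $T^d$, where $T=\{-1,0,1\}$, since each chamber is generated by vectors in $T^d$. It suffices to show that the support functions of each family, together with the constant $1$, form a basis of the functions on $T^d$. The constant will not occur in the expansion of a support function, as evaluation at the origin shows.

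For $S$ involution-exclusive, define products of indicator functions
\[
f_S(x)=\prod_{a\in S}\mathbf 1(x_a\neq1),\qquad g_S(x)=\prod_{a\in S}\mathbf 1(x_a=-1).
\]
If $S\neq\emptyset$, the support functions of $\Delta^0_S$ and $\Delta_S$ on $T^d$ are $1-f_S$ and $1-f_S-g_S$. Each of
\[
\{1,f_{\{1\}},f_{\{-1\}}\},\qquad\{1,g_{\{1\}},g_{\{-1\}}\},\qquad\{1,f_{\{1\}},g_{\{1\}}\}
\]
is a basis of the functions of $x_1\in T$. Taking tensor powers of the first two, we see that $\{f_S\}$ and $\{g_S\}$, with $S=\emptyset$ included, are bases of the functions on $T^d$. This proves (i).

For (ii), we show by induction on $d\geq0$ that $\{1\}\cup\{f_S,g_S:S\text{ special}\}$ is a basis. Let $U$ be the space of functions of $x_2,\dots,x_d$. By the third basis above, the space of functions on $T^d$ is
\[
U\oplus f_{\{1\}}U\oplus g_{\{1\}}U.
\]
No special set contains $-1$. By induction, the constant and the special sets avoiding $1$ provide a basis of $U$. The other special sets are $S=\{1\}\cup S'$, where $S'$ is any involution-exclusive subset of $\{\pm2,\dots,\pm d\}$. By the previous paragraph, their functions $f_S=f_{\{1\}}f_{S'}$ and $g_S=g_{\{1\}}g_{S'}$ form bases of the other two summands.
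\end{proof}

Family (ii) has $2^{d-1}$ full-dimensional members. As Bastidas observed, Theorem~\ref{t:main} shows that this is optimal. Write $\log[\p]$ for the degree one component of $[\p]$. It is linear in Minkowski combinations, so the logarithms of any generating family span $\Xi_1(\pi^B_d)$.

\begin{proposition}[{\cite[Proposition 6.8]{bastidas}}]
A family of deformations of $\pi^B_d$ whose logarithms span $\Xi_1(\pi^B_d)$ has at least $2^{d-1}$ full-dimensional members.
\end{proposition}

\begin{proof}
Let $M=\Xi_1(\pi^B_d)$ and $N=\sum_{F\neq\perp}M\cdot\HH_F$. If $\p$ is not full-dimensional, then $\p_v=\p$ for some $v\neq0$, and so $\log[\p]\in N$. Since $FGF=FG$, each $M\cdot\HH_F$ is a submodule, on which $\HH_F$ acts as the identity. Thus $\eta_\perp(N)=0$ by~\eqref{eq:simple}, and $\dim(M/N)\geq\eta_\perp(M)$.

It remains to count the $\sigma$ with $\supp(\sigma)=\perp$ and $\exc_B(\sigma)=1$. The first condition says that each cycle of $|\sigma|$ contains an odd number of negations. The second then says that there are at most two cycles, each with one negation and no excedance. Such a cycle is determined by its set of elements: it runs through them in decreasing order, with the negation at the minimum. So $\eta_\perp(M)$ is the number of partitions of $[d]$ into at most two blocks, namely $2^{d-1}$.
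\end{proof}

\section{Final remarks and questions}\label{s:remarks}

\subsection*{1}

Bastidas asks in~\cite[Section 8]{bastidas} for a notion of excedance that extends Theorem~\ref{t:main} to other types. Let $W$ be any finite reflection group, with arrangement $\arr$ and simple zonotope $\z$. By Proposition~\ref{p:trace}, a statistic on $W$ has this property exactly when it satisfies~\eqref{eq:goal} for every flat. We construct one, adapting the tilings of Waldspurger~\cite{waldspurger} and Meinrenken~\cite[Theorem 1.3]{meinrenken}. Fixed point arguments were applied to such tilings by Bibikov and Zhgoon~\cite{bz}, and descents of chambers with respect to a generic vector are the statistic used in~\cite{bhs}.

Fix $v\in V$ whose orthogonal projection to each flat lies in no smaller flat. For $\sigma\in W$ and $0\leq\tau<1$, put $x_\sigma(\tau)=(\sigma-\tau)^{-1}v$. Its inner product with any root is a rational function of $\tau$, nonzero at $\tau=0$. So for $\tau$ close to $1$, the point $x_\sigma(\tau)$ stays in the interior of one chamber $C_\sigma$. Let $\exc_v(\sigma)$ be the number of walls of $C_\sigma$ that separate it from $v$.

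\begin{theorem}
For every finite reflection group $W$, every flat $\X$, and every $r\geq0$,
\[
\eta_\X(\Xi_r(\z))=\big|\{\sigma\in W:\supp(\sigma)=\X,\ \exc_v(\sigma)=r\}\big|.
\]
\end{theorem}

\begin{proof}
We use the standard facts on chambers and stabilizers in~\cite[Section 1.12]{humphreys}. In particular, fixed spaces are flats, and $W_\X$ is a reflection group with arrangement $\arr_\X$. Grouping the faces of $\z_\X$ by the vertex that minimizes $\langle\,\cdot\,,v\rangle$ shows that $h_r(\z_\X)$ counts the chambers of $\arr_\X$ having exactly $r$ walls that separate them from $v$. For $\sigma\in W_\X$, let $D_\sigma$ be the chamber of $\arr_\X$ containing $C_\sigma$. To obtain~\eqref{eq:goal} for $\exc_v$, we show that $\sigma\mapsto D_\sigma$ is a bijection, and that $D_\sigma$ has $\exc_v(\sigma)$ separating walls. Fix $\tau$ close to $1$.

Let $D$ be a chamber of $\arr_\X$, and let $\rho:V\to D$ send each point to the representative of its $W_\X$-orbit. This map is continuous and piecewise isometric, so $x\mapsto\rho(v+\tau x)$ is a contraction. Its fixed point $x\in D$ satisfies $\sigma x=v+\tau x$ for some $\sigma\in W_\X$. Hence $x=x_\sigma(\tau)$ and $D=D_\sigma$. As there are $|W_\X|$ chambers, $\sigma\mapsto D_\sigma$ is a bijection.

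Next, let $\sigma\in W_\X$ and $\Y=\supp(\sigma)$. The projection $p$ of $v$ to $\Y$ equals $\lim_{s\to1^-}(1-s)x_\sigma(s)$, so $p\in C_\sigma$. Let $R$ be the set of simple roots of $D_\sigma$, and let $R'\subseteq R$ consist of those orthogonal to $p$. By the choice of $v$, the hyperplanes through $p$ are those of $\arr_\Y$. Thus $R'$ is the set of simple roots of the chamber of $\arr_\Y$ containing $C_\sigma$. The point $x=x_\sigma(\tau)$ lies in that chamber and $\sigma\in W_\Y$, so $x-\sigma x$ is a nonnegative combination of $R'$. Distinct simple roots have nonpositive inner product. Therefore, for $\alpha\in R\setminus R'$,
\[
\langle\alpha,v\rangle=(1-\tau)\langle\alpha,x\rangle-\langle\alpha,x-\sigma x\rangle>0.
\]
So the separating walls of $D_\sigma$ correspond to the $\alpha\in R'$ with $\langle\alpha,v\rangle<0$. This set does not depend on $\X$, and the case $\X=\perp$ shows that it has $\exc_v(\sigma)$ elements.
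\end{proof}

\subsection*{2}

In type B, the statistic $\exc_v$ differs from $\exc_B$ when $d\geq2$: their values at the map $x\mapsto-x$ are $d$ and $\lceil d/2\rceil$. Is there a choice of $v$ in type D for which $\exc_v$ can be read off easily from the values $\sigma(1),\dots,\sigma(d)$?

\begin{thebibliography}{99}

\bibitem{abr} R.~M. Adin, F.~Brenti, and Y.~Roichman, \emph{Descent numbers and major indices for the hyperoctahedral group}, Adv. in Appl. Math. \textbf{27} (2001), 210--224.

\bibitem{am} M.~Aguiar and S.~Mahajan, \emph{Topics in hyperplane arrangements}, Math. Surveys Monogr. 226, Amer. Math. Soc., 2017.

\bibitem{bastidas} J.~Bastidas, \emph{The polytope algebra of generalized permutahedra}, Algebr. Comb. \textbf{4} (2021), 909--946. Numbering as in arXiv:2009.05876.

\bibitem{bhs} J.~Bastidas, C.~Hohlweg, and F.~Saliola, \emph{The primitive Eulerian polynomial}, arXiv:2306.15556.

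\bibitem{bz} P.~V. Bibikov and V.~S. Zhgoon, \emph{On tilings defined by discrete reflection groups}, arXiv:0911.3919.

\bibitem{brenti} F.~Brenti, \emph{$q$-Eulerian polynomials arising from Coxeter groups}, European J. Combin. \textbf{15} (1994), 417--441.

\bibitem{efls} C.~Eur, A.~Fink, M.~Larson, and H.~Spink, \emph{Signed permutohedra, delta-matroids, and beyond}, arXiv:2209.06752.

\bibitem{fh} D.~Foata and G.-N. Han, \emph{Signed words and permutations, V; a sextuple distribution}, Ramanujan J. \textbf{19} (2009), 29--52.

\bibitem{fs} D.~Foata and M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}, Lecture Notes in Math. 138, Springer, 1970.

\bibitem{grunbaum} B.~Gr\"unbaum, \emph{Convex polytopes}, 2nd ed., Grad. Texts in Math. 221, Springer, 2003.

\bibitem{humphreys} J.~E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

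\bibitem{mcmullen89} P.~McMullen, \emph{The polytope algebra}, Adv. Math. \textbf{78} (1989), 76--130.

\bibitem{mcmullen93} P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993), 419--444.

\bibitem{meinrenken} E.~Meinrenken, \emph{Tilings defined by affine Weyl groups}, arXiv:0811.3880.

\bibitem{waldspurger} J.-L. Waldspurger, \emph{Une remarque sur les syst\`emes de racines}, J. Lie Theory \textbf{17} (2007), 597--603.

\end{thebibliography}

\end{document}
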